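\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\EF}{\mathrm{EF}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\fPO}{\mathrm{fPO}}
\newcommand{\Opt}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\title{EF1 and Pareto Optimality Beyond Additivity:\\
Separable Concave Valuations Are a Maximal Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how far beyond additive valuations envy-freeness up to one good
($\EF1$) remains compatible with Pareto optimality ($\PO$). When goods
come in copies and valuations are separable and concave, we prove that an
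$\EF1$ and fractionally Pareto optimal allocation exists for any number of
agents. The proof also allows agent-specific matroids, so it covers
additive and matroid-rank valuations at once.

Separability is also necessary, among classes closed under addition.
Adjoining \emph{any one} nonseparable valuation to the separable concave
valuations yields, for every $k$, a two-agent instance with no
$\EF k+\PO$ allocation. For goods without copies, adjoining any one
nonadditive valuation to the additive valuations has the same effect.
Finally, the existence theorem extends to chores with separable convex
costs.
\end{abstract}

\section{Introduction}

An allocation of indivisible goods is usually asked to be both fair and
efficient. The standard fairness requirement is \emph{envy-freeness up to
one good} ($\EF1$) \cite{LMMS04,Bud11}: any envy disappears once a single
good is taken out of the envied bundle. The standard efficiency
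requirement is \emph{Pareto optimality} ($\PO$). Each can be met on its
own for all monotone valuations. They can be met together for additive
valuations \cite{CKMPSW19} and for matroid-rank valuations
\cite{BCIZ21,BEF21}.

It was asked in \cite{CKMPSW19} whether diminishing returns, in the form
of submodularity, are enough. Chandramouleeswaran and Nimbhorkar
\cite{CN26} and Mackenzie and Suzuki \cite{MS26} recently showed that they
are not, and the counterexample in \cite{CN26} uses only coverage
valuations. This leaves the question behind the original one: which
departures from additivity are harmless, and which are not?

The basic test case is that of \emph{separable concave} valuations, also
called SPLC valuations \cite{AMOV18}. Here goods come in copies, further
copies of a good have diminishing value, and values add across different
goods. Already in this model, maximizing Nash welfare can violate $\EF1$
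\cite{CCGGHM18}. The known guarantees lose a factor of two in envy:
$\frac12$-$\EF1$ with $\PO$ follows from \cite{CKMPSW19}, and
\cite{CCGGHM18} computes an allocation that is $\frac1{2+\varepsilon}$-$\EF1$
and approximately $\PO$. To our knowledge, exact existence was open.

\subsection{Our Contributions}

We show that diminishing returns within a good are harmless, and that in
classes closed under addition every interaction between different goods
destroys the guarantee.

Our existence result holds in a wider model. The goods are divided into
categories $M_1,\ldots,M_\tau$, which are the same for all agents. Agent
$i$ has a \emph{separable concave rank} valuation if
\begin{equation}\label{eqn:class}
 v_i(T)=\sum_{t=1}^{\tau} f_{it}\bigl(r_{it}(T\cap M_t)\bigr),
\end{equation}
where $r_{it}$ is the rank function of a matroid on $M_t$, and $f_{it}$ is
nondecreasing and concave with $f_{it}(0)=0$. The matroids and the
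functions may differ arbitrarily between agents. Singleton categories give
additive valuations, a single category gives matroid-rank valuations as a
special case, and free matroids give separable concave valuations. We
obtain the stronger efficiency notion of fractional Pareto optimality
($\fPO$).

\begin{restatable}{theorem}{Existence}\label{thm:existence}
Every instance with separable concave rank valuations admits an
$\EF1+\fPO$ allocation. In particular, so does every instance with
separable concave valuations.
\end{restatable}

For the converse, call a class of valuations a \emph{cone} if it is closed
under nonnegative linear combinations and under renaming and deleting
goods. The coverage, submodular, XOS, subadditive and supermodular
valuations all form cones. We first consider goods without copies.

\begin{restatable}{theorem}{Necessity}\label{thm:necessity}
Let $\cC$ be a cone that contains the additive valuations and at least one
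nonadditive valuation. There is an $\alpha<1$ such that, for every
$k\ge1$, some two-agent instance with valuations in $\cC$ has no
allocation that is both $\alpha$-$\EF k$ and weakly $\PO$.
\end{restatable}

Thus the theorem of \cite{CKMPSW19} extends to no larger cone. The
failures for submodular and coverage valuations in \cite{CN26,MS26} are
special cases, although those examples are much smaller than ours. The
nonadditive valuation in Theorem~\ref{thm:necessity} may express
substitutes or complements, may involve any number of goods, and may be
arbitrarily close to additive.

For goods with copies, existence and nonexistence meet exactly at
separability.

\begin{restatable}{theorem}{Dichotomy}\label{thm:dichotomy}
Let $\cC$ be a cone of multi-unit valuations with diminishing returns for
copies, and suppose it contains all separable concave valuations. The
following are equivalent.
\begin{enumerate}
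\item Every valuation in $\cC$ is separable.
\item Every instance with valuations in $\cC$ admits an $\EF1+\fPO$
allocation.
\item For some $k\ge1$, every two-agent instance with valuations in $\cC$
admits an allocation that is $\EF k$ and weakly $\PO$.
\end{enumerate}
\end{restatable}

Finally, we extend Mahara's theorem on additive chores \cite{Mah26} to
chores whose further copies become more burdensome.

\begin{restatable}{theorem}{Chores}\label{thm:chores}
Every instance of chores with separable convex costs admits an
$\EF1+\fPO$ allocation.
\end{restatable}

The results have two limitations. The existence proofs use a fixed-point
theorem and give no efficient algorithm. The nonexistence results say
nothing about classes that are not closed under addition, such as gross
substitutes or budget-additive valuations.

\subsection{Closest Work and Techniques}

The proof of Theorem~\ref{thm:existence} follows the plan that Mahara
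\cite{Mah26} used for additive chores: perturb the instance so that ties
form a forest, find welfare weights by a fixed-point theorem, and then
resolve the ties. Fixed points over welfare weights were used in this area
by Igarashi and Meunier \cite{IM25}. Envy-freeness in prices up to one good
is due to \cite{BKV18}, and rounding along a forest appears in
\cite{BK19}.

Two further ingredients are needed here. First, we measure a bundle by its
market price and not by its weighted value. The two agree for additive
valuations, whereas the algorithm of \cite{CCGGHM18} balances weighted
values under concavity and loses a factor of two. Second, an agent may be
satiated, so spending cannot always be equalized. We therefore fix a
budget and let the weights range over a box. An agent whose weight reaches
the top of the box satisfies $\EF1$ whatever she spends.

Theorems~\ref{thm:necessity} and~\ref{thm:dichotomy} are maximal-domain
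statements in the spirit of Gul and Stacchetti's theorem on gross
substitutes \cite{GS99}. Our instances have two efficient allocations with
opposite directions of envy. This pattern, and the four sets $P,Q,R,S$
that describe it, come from \cite{CN26}. Our contribution is to produce
the pattern from an arbitrary interaction. That nonconvex preferences can
obstruct fair and efficient division goes back to Varian \cite{Var74}.

\subsection{Further Related Work}

Other positive results for $\EF1+\PO$ beyond additivity assume that agents
share a common scale, as with identical submodular valuations or
common-weight matroid-rank valuations \cite{CN26,MS26}, or that all agents
but one have the same additive valuation \cite{CN26}. For common-weight
matroid ranks, $\EF1+\fPO$ can fail \cite{MS26}. Hence goods within a
category of \eqref{eqn:class} cannot be given individual weights. Teh
\cite{Teh26} gives a submodular counterexample with strictly positive
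marginals, and \cite{CSV26} proves existence for additive valuations under
balancedness constraints. For chores, $\EF1+\PO$ allocations exist under
binary supermodular costs \cite{BNV23}, and need not exist under coverage
costs \cite{HNW25,CN26}.

\subsection{Organization}

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:existence}
proves Theorem~\ref{thm:existence}, and Section~\ref{sec:nonexistence}
proves Theorem~\ref{thm:necessity}. Section~\ref{sec:copies} adapts the
latter construction to prove Theorem~\ref{thm:dichotomy}. Chores are
treated in Appendix~\ref{sec:chores}.

\section{Preliminaries}\label{sec:prelims}

There is a set $N=\{1,\ldots,n\}$ of agents and a finite set $M$ of goods.
A \emph{valuation} is a monotone function $v\colon2^M\to\mathbb R_{\ge0}$
with $v(\varnothing)=0$. An \emph{allocation} $X=(X_1,\ldots,X_n)$ is a
partition of $M$. We write $\chi_j$ for the $j$th unit vector.

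The allocation $X$ is $\alpha$-$\EF k$ if, for all $i,j$, some
$T\subseteq X_j$ with $|T|\le k$ satisfies
$v_i(X_i)\ge\alpha v_i(X_j\setminus T)$. We omit $\alpha$ when it is $1$.
The allocation is \emph{weakly} $\PO$ if no allocation is strictly better
for every agent. It is $\PO$ if no allocation is at least as good for all
agents and better for one, and $\fPO$ if no lottery over allocations has
this property in expectation. Every maximizer of $\sum_iw_iv_i(X_i)$ with
all $w_i>0$ is $\fPO$, and hence $\PO$ and weakly $\PO$.

\emph{Cones.} Let $v$ be a valuation on a set $G$. A \emph{placement} of
$v$ in $M$ is a valuation $T\mapsto v(\iota^{-1}(T))$, where $\iota$ is an
injection from a subset of $G$ into $M$. A \emph{cone} is a class that
contains all placements of its members, and all nonnegative linear
combinations of members defined on the same goods.

\emph{Copies.} A \emph{multi-unit valuation} on a finite set $G$ of types
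is a monotone function $v\colon\mathbb Z_{\ge0}^G\to\mathbb R_{\ge0}$ with
$v(0)=0$. An instance specifies a supply of each type. Each copy is a
good, and a bundle is evaluated through its vector of counts. The
valuation is \emph{separable} if $v(x)=\sum_tf_t(x_t)$, and has
\emph{diminishing returns for copies} if it is concave in each coordinate
separately. The latter holds whenever $v$ is submodular as a function of
the goods. A valuation with both properties is \emph{separable concave}.
Cones of multi-unit valuations are defined as above, with types in place
of goods.

\emph{Matroids.} We use the following standard facts \cite{Oxl11,Sch03}.
\begin{enumerate}
\item[(M1)] For matroids on $E$ with rank functions $r_1,\ldots,r_n$, the
largest total size of disjoint sets $I_1,\ldots,I_n$, with $I_i$
independent in the $i$th matroid, is
$\min_{F\subseteq E}\bigl(|E\setminus F|+\sum_ir_i(F)\bigr)$.
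\item[(M2)] If $\rho$ is an integer-valued monotone submodular function
with $\rho(\varnothing)=0$, then the sets $U$ with $|U'|\le\rho(U')$ for
all $U'\subseteq U$ are the independent sets of a matroid.
\item[(M3)] If $U,U'$ are bases and $u\in U'\setminus U$, then some
$u'\in U\setminus U'$ makes both $U-u'+u$ and $U'-u+u'$ bases.
\item[(M4)] For every $\lambda$, a maximum-weight basis contains a largest
independent subset of the elements of weight at least $\lambda$. Under
nonnegative prices, the first $k$ elements chosen by the cheapest-first
greedy algorithm form a cheapest independent $k$-set, and every
independent $k$-set contains an element at least as expensive as the $k$th
of them.
\end{enumerate}

\section{Existence of \texorpdfstring{$\EF1+\fPO$}{EF1+fPO} Allocations
for Separable Concave Rank Valuations}\label{sec:existence}

Fix valuations of the form \eqref{eqn:class}. A \emph{unit} is a triple
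$u=(i,t,k)$ with $1\le k\le r_{it}(M_t)$. Its \emph{owner} is $i$, its
\emph{category} is $t$, and its \emph{value} is
$a_u=f_{it}(k)-f_{it}(k-1)$. An allocation $X$ \emph{fills} this unit if
$k\le r_{it}(X_i\cap M_t)$. Thus $v_i(X_i)$ is the total value of agent
$i$'s filled units. For a set $U$ of units, $U_i$ denotes those owned by
$i$.

Call the values \emph{generic} if they are positive and any two disjoint
nonempty sets of units have different products of values. Generic values
are strictly decreasing in $k$. Genericity excludes only finitely many
algebraic hypersurfaces, so every instance is a limit of generic instances
with the same matroids. We assume genericity until the final step of the
proof.

\subsection{Units and Prices}

Call a set $U$ of units \emph{feasible} if there are disjoint sets
$I_{it}\subseteq M_t$ such that $I_{it}$ is independent for $r_{it}$ and
$|I_{it}|$ is the number of units of $U_i$ in category $t$.

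\begin{lemma}\label{lem:matroid}
The feasible sets form a matroid, which is a direct sum over the
categories.
\end{lemma}

\begin{proof}
Fix $t$ and $\kappa\in\mathbb Z_{\ge0}^n$. Truncating the $i$th matroid at
rank $\kappa_i$ and applying (M1) gives
\begin{equation}\label{eqn:union}
 \max_X\sum_i\min\{\kappa_i,r_{it}(X_i\cap M_t)\}
 =\min_{F\subseteq M_t}\Bigl(|M_t\setminus F|
   +\sum_i\min\{\kappa_i,r_{it}(F)\}\Bigr).
\end{equation}
The counts $\kappa$ are feasible exactly when this equals
$\sum_i\kappa_i$. Equivalently, $\sum_{i\in I}\kappa_i\le\rho(I)$ for all
$I\subseteq N$, where
\[
 \rho(I)=\min_{F\subseteq M_t}\Bigl(|M_t\setminus F|
   +\sum_{i\in I}r_{it}(F)\Bigr).
\]
The function $\rho$ is monotone and $\rho(\varnothing)=0$. It is
submodular: given minimizers $F,F'$ for $I,I'$, use $F\cap F'$ for
$I\cup I'$ and $F\cup F'$ for $I\cap I'$. Now apply (M2) to the function
that maps a set of units in category $t$ to the $\rho$-value of its set of
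owners.
\end{proof}

Given $w\in\mathbb R_{>0}^n$, let a unit $u$ owned by $i$ have
\emph{weight} $w_ia_u$, and let $\Opt(w)$ be the set of maximum-weight
bases. Every $U\in\Opt(w)$ is the set of units filled by some allocation
$X$. Indeed, if $U$ contains $(i,t,k)$, it contains $(i,t,k')$ for all
$k'<k$, since otherwise a replacement would increase its weight. Any
allocation extending the sets $I_{it}$ therefore fills all of $U$, and it
fills nothing more because $U$ is a basis. We say that $X$ \emph{realizes}
$U$. Since every allocation fills a feasible set, $X$ maximizes
$\sum_iw_iv_i(X_i)$.

\begin{lemma}\label{lem:prices}
There are prices $p_g\ge0$ for the goods, depending continuously on $w$,
such that every $X$ realizing a member of $\Opt(w)$ satisfies
\begin{equation}\label{eqn:demand}
 w_iv_i(T)-p(T)\le w_iv_i(X_i)-p(X_i)
 \qquad(i\in N,\ T\subseteq M).
\end{equation}
\end{lemma}

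\begin{proof}
For each $t$ and $\kappa$, fix a minimizer $F_t(\kappa)$ in
\eqref{eqn:union}, with $F_t(0)=M_t$. For $\lambda>0$, let
$\kappa^t_i(\lambda)$ count the units of $i$ in category $t$ whose weight
is at least $\lambda$. For $g\in M_t$, put
\[
 p_g=\int_0^\infty\one\bigl[g\notin F_t(\kappa^t(\lambda))\bigr]\,d\lambda .
\]
The integrand vanishes for large $\lambda$. A small change in $w$ alters
$\kappa^t(\lambda)$ only for $\lambda$ in a set of small measure, so $p$
is continuous.

Fix $t$ and $\lambda$, and write $\kappa=\kappa^t(\lambda)$ and
$F=F_t(\kappa)$. Every $T\subseteq M_t$ satisfies
\begin{equation}\label{eqn:level}
 \min\{\kappa_i,r_{it}(T)\}-|T\setminus F|\le\min\{\kappa_i,r_{it}(F)\}.
\end{equation}
By (M4), $X$ attains the maximum in \eqref{eqn:union}. Hence the
inequalities \eqref{eqn:level} for $T=X_i\cap M_t$ sum over $i$ to an
equality, and each of them is tight. So $X_i\cap M_t$ maximizes the left
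side of \eqref{eqn:level} for every $\lambda$. The integral of that side
over $\lambda$ is $w_if_{it}(r_{it}(T))-p(T)$. Summing over $t$ proves
\eqref{eqn:demand}.
\end{proof}

We now attach prices to units. For $u=(i,t,k)$, let $\pi_u$ be the price
of the $k$th good chosen by the cheapest-first greedy algorithm in the
matroid $r_{it}$. By (M4), $\pi_u$ is the difference between the minimum
prices of an independent $k$-set and an independent $(k-1)$-set, so it is
continuous in $w$. Define
\[
 e_i(U)=\sum_{u\in U_i}\pi_u,\qquad
 \hat e_i(U)=e_i(U)-\max_{u\in U_i}\pi_u,
\]
where an empty maximum is $0$.

Suppose $X$ realizes $U\in\Opt(w)$. By \eqref{eqn:demand}, $X_i\cap M_t$
is a cheapest subset of $M_t$ of its rank. Together with (M4), this gives
\begin{equation}\label{eqn:spending}
 p(X_i)=e_i(U),\qquad
 p(X_i\setminus\{g\})\le\hat e_i(U)\ \text{ for some $g\in X_i$ if
 $X_i\ne\varnothing$}.
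\end{equation}

\subsection{Rounding on a Forest of Ties}

We state the next lemma in a form that also applies to chores. Consider
units with owners, categories and generic values, and a matroid on them
that is a direct sum over the categories. Fix positive $w$, and let $\Opt$
be either the set of maximum-weight bases or the set of minimum-weight
bases. A unit is \emph{tied} if it belongs to some but not all members of
$\Opt$. Let $\pi_u\ge0$ and $e_i(U)=\sum_{u\in U_i}\pi_u$. Let
$\hat e_i(U)$ depend only on $U_i$, and assume that
\begin{enumerate}
\item[(a)] $\hat e_i(U)\le e_i(U)$, and $\hat e_i(U)\le e_i(U)-\pi_u$ for
every tied $u\in U_i$;
\item[(b)] removing a tied unit from $U_i$ does not increase $\hat e_i$.
\end{enumerate}
Both conditions hold for the functions defined above.

\begin{lemma}\label{lem:rounding}
Let $\mu\in\mathbb R$ and $I\subseteq N$. Suppose some $U^0\in\Opt$ has
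$\hat e_j(U^0)\le\mu$ for all $j\in N$. Suppose also that, for each
$i\in I$, some $U^i\in\Opt$ has $\hat e_i(U^i)\ge\mu$. Then some
$U\in\Opt$ satisfies
\[
 \hat e_j(U)\le\mu\quad(j\in N),\qquad e_i(U)\ge\mu\quad(i\in I).
\]
\end{lemma}

\begin{proof}
Group the tied units into \emph{classes}, each consisting of those with a
given category and weight. Form a bipartite multigraph on the agents and
the classes, in which each tied unit is an edge from its owner to its
class.

\begin{claim}
This multigraph is a forest.
\end{claim}

\begin{proof}
Suppose a cycle, possibly of length two, visits agents $i_1,\ldots,i_l$ in
order. Let $u_j$ and $u'_j$ be its edges at the class between $i_j$ and
$i_{j+1}$, where $i_{l+1}=i_1$. Then
$w_{i_j}a_{u_j}=w_{i_{j+1}}a_{u'_j}$ for each $j$. Multiplying gives
$\prod_ja_{u_j}=\prod_ja_{u'_j}$, contrary to genericity.
\end{proof}

\begin{claim}\label{clm:exchange}
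If $U\in\Opt$ and $u\notin U$ is tied, then $U-u'+u\in\Opt$ for some
$u'\in U$ in the class of $u$.
\end{claim}

\begin{proof}
Choose $U'\in\Opt$ containing $u$, and take $u'$ from (M3). Optimality of
$U$ and $U'$ forces $u$ and $u'$ to have equal weight. They have the same
category because the matroid is a direct sum, and $u'$ is tied because it
lies in $U\setminus U'$.
\end{proof}

Root each tree at an agent. Start with $U=U^0$, and process the agents of
$I$ in order of nondecreasing depth. When processing $i$, repeat the
following step while $e_i(U)<\mu$: choose a unit $u\notin U$ that joins
$i$ to a child class, and exchange it into $U$ by
Claim~\ref{clm:exchange}.

Such a unit exists. Otherwise $U$ contains all of agent $i$'s units in
$U^i$, except possibly the one joining $i$ to its parent class. Condition
(a) would then give $e_i(U)\ge\hat e_i(U^i)\ge\mu$.

Each step preserves the bounds $\hat e_j(U)\le\mu$. For agent $i$,
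condition (a) bounds the new $\hat e_i$ by the old $e_i$, which is less
than $\mu$. The only other agent affected is a grandchild of $i$, who
loses a tied unit, so (b) applies.

Each step adds a unit to $U_i$, so the processing of $i$ ends, with
$e_i(U)\ge\mu$. Later steps take units only from agents deeper than $i$.
Hence this inequality persists.
\end{proof}

\subsection{Choosing the Weights}

\begin{lemma}\label{lem:weights}
Let $0<\eta<H$ with $\eta v_i(M)<1$ for all $i$. There are
$w\in[\eta,H]^n$ and an allocation $X$ maximizing $\sum_iw_iv_i(X_i)$ with
the following property. Every nonempty $X_j$ contains a good $g$ such that
$v_i(X_j\setminus\{g\})\le v_i(X_i)+1/H$ for all $i$.
\end{lemma}

\begin{proof}
For $w\in[\eta,H]^n$, declare the following vectors \emph{available}:
\begin{itemize}
\item the all-ones vector $\one$, if some $U\in\Opt(w)$ has
$\hat e_j(U)\le1$ for all $j$;
\item the vector $-\chi_i$, if some $U\in\Opt(w)$ has $\hat e_i(U)\ge1$.
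\end{itemize}
At least one vector is available. Let $\Phi(w)$ be the convex hull of the
available vectors. There are finitely many bases, each is optimal on a
closed set of weights, and the unit prices are continuous. Hence $\Phi$
has a closed graph.

Let $\operatorname{proj}$ be the coordinatewise projection onto
$[\eta,H]^n$. Apply Kakutani's theorem to
$(w,y)\mapsto\{\operatorname{proj}(w+y)\}\times\Phi(w)$ on
$[\eta,H]^n\times[-1,1]^n$. We obtain $w$ and $y\in\Phi(w)$ such that
$y_i>0$ implies $w_i=H$, and $y_i<0$ implies $w_i=\eta$.

If $w_i=\eta$, then \eqref{eqn:spending} and \eqref{eqn:demand} with
$T=\varnothing$ give $\hat e_i(U)\le e_i(U)\le\eta v_i(M)<1$ for every
$U\in\Opt(w)$. So $-\chi_i$ is unavailable and $y_i\ge0$. It follows that
$y$ has no negative coordinate. Therefore $\one$ has a positive
coefficient in a convex combination representing $y$. If $w_i<H$, then
$y_i\le0$, so $-\chi_i$ also has a positive coefficient.

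Thus Lemma~\ref{lem:rounding} applies with $\mu=1$ and $I=\{i:w_i<H\}$.
Let $X$ realize the resulting basis $U$. By \eqref{eqn:spending}, every
nonempty $X_j$ contains a good $g$ with $p(X_j\setminus\{g\})\le1$. Then
\eqref{eqn:demand} gives
\[
 w_i\bigl(v_i(X_j\setminus\{g\})-v_i(X_i)\bigr)\le1-e_i(U).
\]
The right side is at most $0$ if $w_i<H$, and at most $1$ if $w_i=H$.
\end{proof}

\Existence*

\begin{proof}
Consider an arbitrary instance, not necessarily generic. Choose $0<\eta<H$
so that $\eta v_i(M)<1$ for all $i$, and so that $1/H$ is smaller than
every positive difference $v_i(T)-v_i(T')$. Take a sequence of generic
instances converging to the given one. Lemma~\ref{lem:weights} applies,
with these same $\eta$ and $H$, to all but finitely many of them.

Along a subsequence, the allocation $X$ and the removed goods are
constant, and the weights converge to some $w\in[\eta,H]^n$. In the given
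instance, $X$ maximizes $\sum_iw_iv_i(X_i)$, so it is $\fPO$. Moreover,
$v_i(X_j\setminus\{g\})-v_i(X_i)\le1/H$ for the good $g$ removed from
$X_j$. By the choice of $H$, this difference is not positive. Hence $X$ is
$\EF1$.
\end{proof}

\section{Nonexistence of \texorpdfstring{$\EF k+\PO$}{EFk+PO} Allocations
in Every Nonadditive Cone}\label{sec:nonexistence}

We now consider two agents. For set functions $u_1,u_2$ and an allocation
$X$, write
\[
 W(X)=u_1(X_1)+u_2(X_2),\qquad D(X)=u_1(X_1)-u_2(X_2),\qquad h=u_1-u_2 .
\]
The envy of agent $1$ and that of agent $2$ are, respectively,
\begin{equation}\label{eqn:envy}
 u_1(X_2)-u_1(X_1)=h(X_2)-D(X),\qquad
 u_2(X_1)-u_2(X_2)=D(X)-h(X_1).
\end{equation}

Our instances consist of a \emph{core} and some \emph{coins}, which are
small goods with the same additive value for both agents. The core has two
distinguished allocations $A$ and $B$. The coins let $A$ and $B$ dominate
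every nearly fair allocation of any other form. However, there are too few
coins to remove the envy in $A$ or in $B$.

\subsection{Adding Coins}

The next lemma does not require $u_i(\varnothing)=0$.

\begin{lemma}\label{lem:coins}
Let $Z\ge15$. Suppose the core has allocations $A,B$ such that
\begin{enumerate}
\item[(i)] $|h(T)|\le Z$ for every bundle $T$;
\item[(ii)] $W(A)=W(B)$, and every other allocation $X$ with
$|D(X)|\le3Z$ has $W(X)<W(A)$;
\item[(iii)] $D(A)=4-Z$, $D(B)=4+Z$, $h(A_2)=5$, and $h(B_1)=3$.
\end{enumerate}
Add equal coins of total value $Z$. If the coins are small enough, then in
every weakly $\PO$ allocation some agent has envy at least $1$.
\end{lemma}

\begin{proof}
Choose $\gamma>0$ no larger than any positive difference $W(A)-W(X)$ over
core allocations $X$. Let each coin have value $\varepsilon<\gamma$. The
coins do not affect $h$, and they add $Z$ to $W$.

Let $X$ be an allocation in which both envies are less than $1$. By
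\eqref{eqn:envy} and (i), $|D(X)|<Z+1$. Its core part therefore has
$|D|\le3Z$. If that part is $A$, then $D(X)\le4$ and agent $1$ has envy at
least $5-4=1$. If it is $B$, then $D(X)\ge4$ and agent $2$ has envy at
least $4-3=1$. So the core part is neither, and (ii) gives
$W(X)\le W(A)+Z-\gamma$.

As the division of the coins varies, the allocations with core part $A$ or
$B$ attain the values of $D$ from $4-2Z$ to $4+2Z$ in steps of
$2\varepsilon$. This range contains $[-Z-1,Z+1]$. Hence one of them, say
$Y$, satisfies $|D(Y)-D(X)|\le\varepsilon$ and $W(Y)-W(X)\ge\gamma$. The
two utilities are $(W\pm D)/2$, so both agents gain at least
$(\gamma-\varepsilon)/2$ in $Y$. Thus $X$ is not weakly $\PO$.
\end{proof}

\subsection{The Core}\label{sec:core}

Fix an integer $d\ge2$, a sign $s\in\{+1,-1\}$, and numbers $Z\ge15$ and
$L\ge0$. Let $m\ge4d$. The core consists of seven disjoint \emph{blocks}
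$P,P',Q,Q',R,R',S$, each with $m$ goods. For a block $K$ and a bundle $T$,
put $x_K(T)=|T\cap K|/m$.

For distinct blocks $K,K^*$, a \emph{$(K,K^*)$-edge} consists of $d-1$
goods of $K$ and one good of $K^*$. Let $\varphi_{KK^*}(T)$ be the fraction
of these edges contained in $T$. Each good lies in at most a $d/m$
fraction of them, and $0\le\varphi_{KK^*}\le x_K$. Define
\[
 \psi=\sum_{K\in\{P,Q,R\}}(\varphi_{KK'}+\varphi_{K'K}),
\]
and define $h_1,h_2$ by
\[
\begin{array}{|c|c|c|}
\hline
 & h_1 & h_2\\
\hline
s=+1 & 3x_P+6x_R+6\varphi_{PQ} & x_S+6\varphi_{PR}\\
s=-1 & 9x_P+6x_R-6\varphi_{PR} & 6x_P+x_S-6\varphi_{PQ}\\
\hline
\end{array}
\]
In both cases, $0\le h_1\le15$ and $0\le h_2\le7$, and direct substitution
gives
\begin{equation}\label{eqn:table}
\begin{array}{|c|c|c|c|c|}
\hline
T & P\cup Q & P\cup R & Q & R\\
\hline
h_1(T) & 9 & 9 & 0 & 6\\
h_2(T) & 0 & 6 & 0 & 0\\
\hline
\end{array}
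\end{equation}
Goods of $P',Q',R'$ affect neither function, and goods of $S$ contribute
only the term $x_S$ in $h_2$.

Set $\Lambda=96d\cdot4^d$. Let $\delta=2L+2\Lambda$ if $s=+1$, and
$\delta=0$ if $s=-1$. Put $\sigma=\delta+4$ and
$\beta=4L+6Z+\sigma+6\Lambda+15$. The agents' functions are
\[
 u_i=\ell+s\Lambda\psi+h_i,\qquad
 \ell=L(x_P+x_{P'}+x_{Q'}+x_{R'})+\beta x_Q+(\beta+Z)x_R+\sigma x_S .
\]
Collecting the additive terms, we can write
\begin{equation}\label{eqn:expansion}
 u_i(T)=\sum_{g\in T}\ell_i(g)+s\sum_E\lambda_{iE}\one[E\subseteq T],
\end{equation}
where $E$ ranges over the edges that occur in $\psi$, $h_1$ or $h_2$. All
coefficients $\ell_i(g)$ and $\lambda_{iE}$ are nonnegative, no edge meets
$S$, and
\begin{equation}\label{eqn:coefficients}
 \ell_i(g)\ge\frac Lm,\qquad
 \sum_{E\ni g}\lambda_{iE}\le\frac{(2\Lambda+6)d}{m}\qquad(g\notin S).
\end{equation}
All marginal values are $O(1/m)$, with a constant depending only on
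$d,Z,L$.

Call an allocation \emph{pure} if, for each $K\in\{P,Q,R\}$, one agent
holds all of $K$, while all of $K'$ is held by the same agent if $s=+1$
and by the other agent if $s=-1$. Let $A$ be the pure allocation giving
$P,Q$ to agent $1$ and $R,S$ to agent $2$. Let $B$ be the pure allocation
giving $P,R$ to agent $1$ and $Q,S$ to agent $2$.

\begin{lemma}\label{lem:core}
The core satisfies condition (iii) of Lemma~\ref{lem:coins}, and
$|h|\le15$. Moreover, $W(A)=W(B)$, every allocation $X$ has
$W(X)\le W(A)+12$, and every $X\notin\{A,B\}$ with $|D(X)|\le5Z$ has
$W(X)<W(A)$.
\end{lemma}

\begin{proof}
We have $h=h_1-h_2$, so $|h|\le15$. By \eqref{eqn:table}, $h(A_2)=6-1=5$
and $h(B_1)=9-6=3$.

Consider the contribution of $\ell+s\Lambda\psi$ to $D(A)$. The blocks
$P,P'$ contribute $\delta$, the blocks $Q,Q',R,R'$ together contribute
$-Z$, and $S$ contributes $-\sigma$. The functions $h_1,h_2$ add $9-1=8$.
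Hence $D(A)=4-Z$. For $B$, the term $-Z$ becomes $+Z$, giving $D(B)=4+Z$.

Put $\Psi(X)=s(\psi(X_1)+\psi(X_2))$ and $F(X)=h_1(X_1)+h_2(X_2)$. The
function $\Psi$ has the same value $\Psi^*$ at all pure allocations, and
$F(A)=F(B)=10$. Since $\ell$ is additive and common to both agents,
\begin{equation}\label{eqn:welfare}
 W(X)-W(A)=\Lambda(\Psi(X)-\Psi^*)+F(X)-10 .
\end{equation}
In particular, $W(B)=W(A)$.

\begin{claim}\label{clm:pure}
For every $X$, there is a pure allocation $X^\circ$ such that, if $X$ and
$X^\circ$ differ on $\theta m$ goods, then
$\Lambda(\Psi^*-\Psi(X))\ge48d\,\theta$.
\end{claim}

\begin{proof}
Call an edge \emph{lost} if $s=+1$ and it is split between the agents, or
if $s=-1$ and it lies inside one bundle. Then $\Psi^*-\Psi(X)$ is the sum,
over the six families of edges in $\psi$, of the fraction of lost edges.

Let $X^\circ$ agree with $X$ on $S$. For $K\in\{P,Q,R\}$, let $X^\circ$
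give $K$ to an agent $i$ who holds at least half of $K$ in $X$. Let $i'$
be the agent to whom purity then assigns $K'$. Let $\xi\le\frac12$ be the
fraction of $K$ not held by $i$ in $X$, and let $\xi'$ be the fraction of
$K'$ not held by $i'$.

Since $m\ge4d$, a set containing half of a block contains at least a
$4^{-d}$ fraction of its $(d-1)$-subsets. A $(K,K')$-edge is lost if its
goods in $K$ are held by $i$ and its good in $K'$ is not held by $i'$. So
at least a $4^{-d}\xi'$ fraction of these edges is lost. If
$\xi'\le\frac12$, then likewise at least a $4^{-d}\xi$ fraction of the
$(K',K)$-edges is lost. If $\xi'>\frac12$, then $\xi'>\xi$. In either case
the two families contribute at least $4^{-d}(\xi+\xi')/2$. Summing over
$K$ and multiplying by $\Lambda$ proves the claim.
\end{proof}

As $F\le22$, Claim~\ref{clm:pure} and \eqref{eqn:welfare} give
$W(X)-W(A)\le12-48d\theta\le12$. Now suppose that $W(X)\ge W(A)$ and
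$|D(X)|\le5Z$. Then $\theta\le\frac18$.

First suppose $X^\circ$ gives $Q$ and $R$ to the same agent. In $X$, this
agent holds at least $\frac78$ of each. The term $\beta(x_Q+x_R)$ then
contributes at least $\frac32\beta$ to $D(X)$ in absolute value. All other
terms contribute at most $4L+Z+\sigma+6\Lambda+15=\beta-5Z$. Hence
$|D(X)|>5Z$, a contradiction.

So $X^\circ$ separates $Q$ and $R$. By \eqref{eqn:table},
$F(X^\circ)\le10$, with equality only if $X^\circ\in\{A,B\}$. Moving one
good changes $F$ by at most $(15+12d)/m\le20d/m$. Therefore
\[
 0\le W(X)-W(A)\le-48d\theta+20d\theta+F(X^\circ)-10 .
\]
This forces $\theta=0$ and $F(X^\circ)=10$, so $X\in\{A,B\}$.
\end{proof}

\subsection{Building the Core from an Arbitrary Valuation}

\Necessity*

\begin{proof}
Let $v\in\cC$ be nonadditive. Choose an inclusion-minimal set $J$ with
$c=v(J)-\sum_{g\in J}v(\{g\})\ne0$. Then $d=|J|\ge2$, and
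\[
 v(T)=\sum_{g\in T}v(\{g\})+c\cdot\one[T=J]\qquad(T\subseteq J).
\]
Let $V=\max_{g\in J}v(\{g\})$. Build the core with this $d$, with $s$
equal to the sign of $c$, and with $Z=15$ and $L=(2\Lambda+6)dV/|c|$.

For each edge $E$, let $v_E\in\cC$ be a placement of $v$ that maps $J$
onto $E$. By \eqref{eqn:expansion}, the function
\[
 u_i-\sum_E\frac{\lambda_{iE}}{|c|}\,v_E
\]
is additive. By \eqref{eqn:coefficients} and the choice of $L$, it is
nonnegative. Hence $u_i\in\cC$, and this remains true after coins are
added.

By Lemma~\ref{lem:core}, Lemma~\ref{lem:coins} applies. Take coins of
value at most $1/m$. There is a constant $C\ge1$, independent of $m$, such
that all marginal values are at most $C/m$ and $u_i(M)\le C$. Given $k$,
choose $m\ge\max\{4d,2kC\}$.

In every weakly $\PO$ allocation $X$, some agent $i$ envies the other by
at least $1$. Let $T$ be the envied bundle after any deletion of at most
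$k$ goods. Then $u_i(T)\ge u_i(X_i)+\frac12$, and so
$u_i(X_i)\le\bigl(1-\frac1{2C}\bigr)u_i(T)$ with $u_i(T)>0$. Thus $X$ is
not $\alpha$-$\EF k$ for $\alpha=1-\frac1{3C}$.
\end{proof}

\begin{remark}
The proof works for any larger $L$. By \eqref{eqn:coefficients}, we may
therefore require that every marginal value of a good be within a factor
$1\pm\varepsilon$ of its singleton value, for any $\varepsilon>0$. Also,
taking $v(T)=\min\{1,|T|\}$ on two goods shows that nonexistence holds for
weighted coverage valuations in which each element is covered by at most
two goods.
\end{remark}

\section{Separability Is Necessary for Goods with Copies}\label{sec:copies}

\Dichotomy*

\begin{proof}
Theorem~\ref{thm:existence} shows that the first statement implies the
second, and the second clearly implies the third. Suppose that $v\in\cC$,
defined on a set $G$ of types, is not separable. We construct a
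counterexample to the third statement for every $k$.

If the marginal value of each type were independent of all other
coordinates, $v$ would be separable. So there are distinct $a,b\in G$ and
a vector $y$ with
\[
 c=v(y+\chi_a+\chi_b)-v(y+\chi_a)-v(y+\chi_b)+v(y)\ne0 .
\]
Let $V_a=v(y+\chi_a)-v(y)$, define $V_b$ likewise, and put
$V=\max\{V_a,V_b\}$. Take the core of Section~\ref{sec:core} with $d=2$,
with $s$ equal to the sign of $c$, and with $L=(2\Lambda+6)dV/|c|$. We
choose $Z$ below.

Give the goods of $P,Q',R'$ the \emph{role} $a$, and those of $P',Q,R$ the
role $b$. Every edge then consists of one good of each role. The new
instance has the following types, each with a \emph{base} $y_g$:
\begin{itemize}
\item each core good $g$ with role $t\in\{a,b\}$ becomes a type with base
$y_g=y_t$ and supply $2y_t+1$;
\item each $g\in S$ becomes a type with base $0$ and supply $1$;
\item for each edge $E$ and each $t\in G\setminus\{a,b\}$, there is a new
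type $g$ with role $t$, base $y_g=y_t$ and supply $2y_t$.
\end{itemize}
Let $v_E$ be the placement of $v$, according to roles, on the two types of
$E$ and the new types of $E$. For a core good $g$, put
\[
 \ell'_i(g)=\ell_i(g)-\frac{V_g}{|c|}\sum_{E\ni g}\lambda_{iE},
\]
where $V_g$ is $V_a$ or $V_b$ according to the role of $g$, and $V_g=0$
for $g\in S$. This is nonnegative by \eqref{eqn:coefficients}. For a
constant $\Gamma>0$ chosen below, the valuations are
\[
 v_i(x)=\sum_E\frac{\lambda_{iE}}{|c|}\,v_E(x)
   +\sum_{g\text{ in the core}}\ell'_i(g)\,x_g
   +\frac{\Gamma}{m}\sum_{\text{all }g}\min\{x_g,y_g\}.
\]
The last two sums are separable concave, so $v_i\in\cC$.

Call an allocation \emph{regular} if each agent receives at least the base
of every type. A regular allocation is determined by who receives the one
spare copy of each core type, so it corresponds to an allocation of the
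core. On a regular bundle whose spare copies form the set $T$, we have
\[
 v_E=v(y)+\sum_{g\in E\cap T}V_g+c\cdot\one[E\subseteq T].
\]
By \eqref{eqn:expansion}, $v_i$ equals $u_i(T)+\kappa_i$ on such a bundle,
for a constant $\kappa_i$. Subtracting a constant affects neither envy nor
Pareto comparisons. We verify the hypotheses of Lemma~\ref{lem:coins} for
the functions $v_i-\kappa_i$. Condition (iii) is inherited from the core.

For (i), all terms arising from $\ell$, $\psi$ and $\Gamma$ cancel in
$v_1-v_2$. What remains is a combination of the $v_E$ with total absolute
coefficient at most $12/|c|$, and a linear function with coefficients
$O(1/m)$ on $O(m)$ goods. Hence $|v_1-v_2|\le Z_0$ on all bundles, where
$Z_0$ depends only on $v,y,a,b$. Evaluating at the regular bundle with
$T=\varnothing$ gives $|\kappa_1-\kappa_2|\le Z_0$. So (i) holds with
$Z=\max\{15,2Z_0\}$.

For (ii), note that the first two sums in $v_i$ have marginal values at
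most $C/m$, where $C>0$ is independent of $m$ and $\Gamma$. This follows
from \eqref{eqn:coefficients}, since $v$ is evaluated on a fixed finite
set of vectors. Set $\Gamma=3C$.

\begin{claim}\label{clm:regular}
For every irregular allocation $X$, there is a regular allocation $X'$
with $W(X')>W(X)$ and $|D(X')-D(X)|\le2(W(X')-W(X))$.
\end{claim}

\begin{proof}
Some agent has fewer than $y_g$ copies of some type $g$, so the other has
more than $y_g$. Move one copy to the first agent. She gains
$\Delta_1\ge3C/m$, and the other agent loses $\Delta_2\le C/m$. Thus $W$
increases by $\Delta_1-\Delta_2>0$, and $D$ changes by
$\Delta_1+\Delta_2\le2(\Delta_1-\Delta_2)$. Repeat until the allocation is
regular.
\end{proof}

For regular allocations, (ii) follows from Lemma~\ref{lem:core}. Suppose
an irregular $X$ has $|D(X)|\le3Z$ and $W(X)\ge W(A)$, and take $X'$ from
Claim~\ref{clm:regular}. Lemma~\ref{lem:core} gives $W(X')-W(X)\le12$, so
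$|D(X')|\le3Z+24\le5Z$. But $W(X')>W(A)$, contradicting
Lemma~\ref{lem:core}. This proves (ii).

Finally, add the coins of Lemma~\ref{lem:coins} as new types, with value
at most $4C/m$ each. All marginal values are now at most $4C/m$. If
$m>4kC$, deleting $k$ goods cannot remove envy of $1$. Hence no weakly
$\PO$ allocation is $\EF k$.
\end{proof}

\appendix

\section{Existence of \texorpdfstring{$\EF1+\fPO$}{EF1+fPO} for Chores
with Separable Convex Costs}\label{sec:chores}

There are $m_t\ge1$ copies of each chore $t$, and a bundle is a vector of
counts. Agent $i$ has cost $c_i(x)=\sum_tf_{it}(x_t)$, where $f_{it}$ is
nondecreasing and convex with $f_{it}(0)=0$. An allocation
$(x^1,\ldots,x^n)$ is $\EF1$ if, for all $i,j$, either $x^i=0$ or
$c_i(x^i-\chi_t)\le c_i(x^j)$ for some $t$ with $x^i_t>0$. Every minimizer
of $\sum_iw_ic_i(x^i)$ with positive weights is $\fPO$.

\Chores*

\begin{proof}
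The units are the triples $u=(i,t,k)$ with $1\le k\le m_t$, and their
original values are $a^\circ_u=f_{it}(k)-f_{it}(k-1)$. If all of them are
zero, any allocation will do. Otherwise let $\delta$ be the smallest
positive original value, and let $C$ exceed the largest. Choose generic
values $a_u\in[a^\circ_u,C)$ that increase strictly with $k$. These can be
taken arbitrarily close to the original values. Let $\tilde c_i$ be the
resulting costs.

Use the matroid that allows at most $m_t$ units of each type $t$. For
positive $w$, let $\Opt(w)$ be its set of minimum-weight bases. Each
$U\in\Opt(w)$ consists of the units filled by an allocation $x$ that
minimizes $\sum_iw_i\tilde c_i(x^i)$. Let $p_t$ be the $m_t$th smallest
weight of a unit of type $t$, and put $\pi_u=p_t$ for all such units.
Units in $U$ weigh at most their price, the other units weigh at least
their price, and tied units weigh exactly their price. Consequently,
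$e_i(U)=p\cdot x^i$ and
\begin{equation}\label{eqn:supply}
 w_i\tilde c_i(x^i)-e_i(U)\le w_i\tilde c_i(x^j)-e_j(U)
 \qquad(i,j\in N).
\end{equation}

Put $\hat e_i(U)=0$ if every unit of $U_i$ has original value zero.
Otherwise put
\[
 \hat e_i(U)=e_i(U)-\max_{u\in U_i}w_ia_u .
\]
For optimal bases and their subsets, this quantity is nonnegative. Since
tied units weigh exactly their price, conditions (a) and (b) of
Lemma~\ref{lem:rounding} hold for optimal bases, which is all that its
proof uses.

\begin{claim}\label{clm:chores}
Let $H=nC/\delta$. There are $w\in[1,1+H]^n$ and $U\in\Opt(w)$ with
$\hat e_i(U)\le e_j(U)$ for all $i,j$.
\end{claim}

\begin{proof}
For $y$ in the standard simplex, let $w_i=1+Hy_i$. If some $y$ and some
$U\in\Opt(w)$ have $\hat e_i(U)=0$ for all $i$, we are done. Assume
otherwise. Call $i$ a \emph{label} of $y$ if some $U\in\Opt(w)$ has
$\hat e_i(U)=\max_j\hat e_j(U)$. This maximum is positive by assumption.

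The map $y\mapsto\operatorname{conv}\{\chi_i:i\text{ is a label of }y\}$
has nonempty convex values and a closed graph. By Kakutani's theorem, it
has a fixed point $y$. Every $i$ with $y_i>0$ is a label of $y$.

Suppose $y_j=0$ for some $j$. Then $w_j=1$, so all prices are less than
$C$. Choose $i$ with $y_i\ge1/n$. Each unit of $i$ with positive original
value weighs more than $C$, and so belongs to no optimal basis. Hence
$\hat e_i$ vanishes on $\Opt(w)$, and $i$ is not a label, a contradiction.

Thus every agent is a label. Lemma~\ref{lem:rounding}, with $I=N$ and
$\mu=\min_{U\in\Opt(w)}\max_j\hat e_j(U)$, now gives the required basis.
\end{proof}

Let $x$ be the allocation given by Claim~\ref{clm:chores}. An agent with
$c_i(x^i)=0$ envies nobody under the original costs. For any other agent
$i$, the heaviest unit $u$ of $U_i$ is her last unit of some type $t$. By
\eqref{eqn:supply}, for every $j$,
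\[
 w_i\tilde c_i(x^i-\chi_t)=w_i\tilde c_i(x^i)-w_ia_u
 \le w_i\tilde c_i(x^j)+\hat e_i(U)-e_j(U)\le w_i\tilde c_i(x^j).
\]
Finally, let the generic values tend to the original ones. Along a
subsequence, the allocation and the removed chores are constant, and the
weights converge in $[1,1+H]^n$. That allocation is $\EF1$ for the
original costs and minimizes a positively weighted sum of them.
\end{proof}

\end{document}
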